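# Convergence and optimality of iterative estimators of meta-elliptical copula generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A meta-elliptical copula is described by a correlation matrix and a generator. The iterative procedure MECIP of Derumigny and Fermanian estimates the generator from ranks, and its convergence was left open. We show that it can fail even when the copula is known exactly. In dimension two, from the Gaussian starting point, it fails for every compactly supported generator once the absolute correlation exceeds a threshold close to $0.381$. We then give a modified iteration with no tuning parameter. For every data set, it converges from every starting point to a unique fixed point. Under tail conditions on the radial law, and without smoothness assumptions, this fixed point estimates the latent margin at the locally minimax rate in quadratic Wasserstein distance. It recovers the unobserved elliptical sample at the same rate.

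## 1. Introduction

An elliptical vector in $\mathbb R^d$, $d\ge2$, is built from a radius and an independent direction [3]. After standardization, it takes the form
$$\mathbf X=R\,\Sigma^{1/2}\mathbf W,$$
where $\Sigma$ is a positive definite correlation matrix, $\mathbf W$ is uniform on the unit sphere, and $R>0$ is independent of $\mathbf W$. When $R$ has a density $g_R$, the generator $g$ is defined by $g_R(r)=s_dr^{d-1}g(r^2)$, where $s_d$ is the area of the sphere. Unless $g$ is mentioned, we do not require this density to exist.

Throughout, $\mathbf V$ is a copy of $\mathbf W$ independent of everything else. Whenever $\mathbf a^\top\Sigma\mathbf a=1$, the variable $\mathbf a^\top\mathbf X$ has the law of $RV_1$. We denote its cdf, survival function, density and quantile function by $F$, $\bar F$, $f$ and $Q$. The function $Q$ determines the laws of all projections of $\Sigma^{-1/2}\mathbf X$, hence the law of $R$ and the generator.

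The law of $\mathbf U=(F(X_1),\dots,F(X_d))$ is a meta-elliptical copula [7]. It is unchanged when $R$ is multiplied by a constant. In the trans-elliptical model, independent copies $\mathbf X_1,\dots,\mathbf X_n$ are observed only through unknown strictly increasing transformations of their coordinates.

The matrix $\Sigma$ can be estimated by Kendall's tau [11, 15]. The difficulty of estimating the generator was pointed out in [8]. If the $\mathbf X_i$ were observed, kernel estimators would be available [10, 13]. With unknown margins, Derumigny and Fermanian [4] proved identifiability under regularity conditions and proposed the Meta-Elliptical Copula Iterative Procedure (MECIP). A Bayesian spline method was later developed in [9]. The consistency and rate of convergence of MECIP are stated as open problems in [4, Section 5], and we know of no later published analysis.

MECIP applies a candidate quantile function $q$ to the pseudo-observations, computes their Mahalanobis radii, and estimates the law of these radii. The margin of the resulting elliptical law is the next candidate. Write $Q_Y$ for the quantile function of a variable $Y$, and set $|\mathbf z|_\Sigma=(\mathbf z^\top\Sigma^{-1}\mathbf z)^{1/2}$, so that $|z_j|\le|\mathbf z|_\Sigma$. Without sampling and smoothing errors, one step is
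$$\mathcal Mq=Q_{|q(\mathbf U)|_\Sigma V_1},\tag{1}$$
where $q$ acts coordinatewise. Clearly $\mathcal MQ=Q$. The question is whether this fixed point attracts the iterates, and whether it is stable under sampling noise.

For the bivariate independence copula, (1) is the collision step in Kac's model of a gas, whose convergence Tanaka [14] proved with the Wasserstein distance. We borrow his idea. It extends to dependent coordinates when they are combined with uncorrelated random coefficients. MECIP uses the coefficients $\Sigma^{-1/2}\mathbf V$, which are correlated unless $\Sigma=I_d$. This defect can be removed explicitly.

Section 2 shows that MECIP can fail and that a balanced version converges globally. Section 3 treats samples and contains the main result, Theorem 5, together with a matching lower bound. Auxiliary estimates are proved in two appendices.

## 2. Convergence of the iterations for a known copula

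Let $\mathcal Q$ be the set of left-continuous quantile functions of nondegenerate symmetric laws. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,1)$. Thus $\|q-q'\|$ is the Wasserstein distance $W_2$ between the corresponding laws. A sequence $q_N$ *converges to $Q$ up to scale* if $q_N/s_N\to Q$ pointwise for some $s_N>0$.

### 2.1. Failure of the original procedure

Set
$$\omega_j=\{(\Sigma^{-1})_{jj}\}^{1/2},\qquad \Lambda(\Sigma)=\inf_{\alpha>0}\Big(\mathbb E|V_1|^\alpha\sum_{j=1}^d\omega_j^\alpha\Big)^{1/\alpha}.$$

**Theorem 1.** *Let $q_0\in\mathcal Q$. In each of the following cases, $q_N=\mathcal M^Nq_0$ does not converge to $Q$ up to scale.*

*(a) $\Lambda(\Sigma)>1$, $R$ is bounded and $q_0$ is unbounded.*

*(b) $\Lambda(\Sigma)>1$, the copula is Gaussian and $q_0\notin L^r$ for some $r<\infty$.*

*(c) $\Sigma=I_d$, the copula is Student with $\nu<2$ degrees of freedom, and $q_0=\Phi^{-1}$ is the Gaussian quantile function.*

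**Example 1.** For $d=2$ and correlation $\rho$,
$$\Lambda(\Sigma)=\frac1{\sqrt{1-\rho^2}}\inf_{\alpha>0}\left\{\frac{2\,\Gamma((\alpha+1)/2)}{\sqrt\pi\,\Gamma(\alpha/2+1)}\right\}^{1/\alpha}.$$
Numerically, the infimum is about $0.925$ and is attained near $\alpha=6$. Hence $\Lambda(\Sigma)>1$ means $|\rho|>\rho_*\approx0.381$. The bivariate simulations in [4] use $\rho=0.2$.

**Proof of Theorem 1.** Suppose that $\bar q_N=q_N/s_N\to Q$. Then $\mathcal M\bar q_N\to Q$ by (1). Since $\mathcal M\bar q_N=(s_{N+1}/s_N)\bar q_{N+1}$, we get $s_{N+1}/s_N\to1$.

For (a) and (b), we compare the tails with a branching random walk, for which $\log\Lambda$ is the classical speed [1]. Fix $\beta\in(1/\Lambda,1)$, and let $\xi=\log(\beta\omega_{j^*}|V_1|)$ with $j^*$ independent and uniform on $\{1,\dots,d\}$. Then
$$\inf_{\alpha\ge0}d\,\mathbb Ee^{\alpha\xi}>1.\tag{2}$$
Choose $\ell>0$ so large that $|\mathbf z|_\Sigma\ge\beta^{1/2}\omega_j|z_j|$ on each cone
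$$\mathcal K_j=\{\mathbf z\ne0:\ |z_k|\le e^{-\ell}|z_j|\text{ for all }k\ne j\}.$$
These cones are disjoint. With $\mathbf Z=\bar q_N(\mathbf U)$, put
$$p_N(y)=\mathbb P(|Z_1|>e^y),\qquad \pi_N(y)=\min_j\mathbb P(\mathbf Z\in\mathcal K_j,\ |Z_j|>e^y).$$
Let $o_N(y)$ be the probability that at least two of the $|Z_j|$ exceed $e^y$. Take $N_0$ such that $s_N/s_{N+1}\ge\beta^{1/2}$ for $N\ge N_0$. For such $N$,
$$p_{N+1}(t)\ge d\,\mathbb E\pi_N(t-\xi),\qquad \pi_N(y)\ge p_N(y)-o_N(y-\ell).\tag{3}$$

*(a)* We have $|X_j|+|X_k|\le R(2+2|\Sigma_{jk}|)^{1/2}$, while $X_j$ and $R$ have the same finite upper endpoint. Hence, for some $u_0<1$, at most one coordinate of $\mathbf U$ lies outside $[1-u_0,u_0]$. The $\bar q_N$ are uniformly bounded on this interval. So there is $y_0$ such that $o_N(y-\ell)=0$ for all $N$ and all $y\ge y_0$. Since $\pi_N$ is nonincreasing, (3) gives
$$p_{N+1}(t)\ge d\,\mathbb Ep_N(\max(t-\xi,y_0)).$$
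Let $\Xi_k$ be the partial sums of independent copies of $\xi$. Iterating, and reversing the order of the increments, we obtain
$$1\ge p_{N_0+k}(y_0)\ge d^k\,\mathbb P\big(\min_{i\le k}\Xi_i\ge0\big)\,p_{N_0}(y_0)\ge\frac{d^k}{k}\,\mathbb P(\Xi_k\ge0)\,p_{N_0}(y_0).$$
The last step holds because a sequence with nonnegative sum has a cyclic shift with nonnegative partial sums. By Chernoff's theorem, $\mathbb P(\Xi_k\ge0)^{1/k}\to\inf_{\alpha\ge0}\mathbb Ee^{\alpha\xi}$. Thus (2) forces $p_{N_0}(y_0)=0$. This is impossible, because $|\mathbf z|_\Sigma\ge|z_1|$ implies that $\mathcal M$ preserves unboundedness.

*(b)* Fix $\alpha>0$. By (2), Dini's theorem and continuity, there are $L,b>0$ such that
$$\inf_{-b\le s\le\alpha}d\,\mathbb E[e^{s\xi};|\xi|\le L]>1.$$
Choose a smooth concave $\psi$ with slope $\alpha$ near $-\infty$ and slope $-b$ near $+\infty$, and put $\varphi=e^\psi$. If $\sup|\psi''|$ is small enough, Taylor's formula gives $d\,\mathbb E\varphi(t+\xi)\ge\theta\varphi(t)$ for all $t$, with $\theta>1$.

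Gaussian copulas are tail independent in every corner, and the laws with quantile functions $\bar q_N$ are tight. Therefore, for each $\gamma>0$, we have $o_N(y)\le\gamma p_N(y)$ for large $y$, uniformly in $N$. Put $I_N(z)=\int p_N(t)\varphi(t-z)\,dt$. From (3), $\varphi(t+\ell)\le e^{\alpha\ell}\varphi(t)$ and $\varphi(t)\le Ce^{\alpha t}$, we get
$$I_{N+1}(z)\ge\theta(1-\gamma e^{\alpha\ell})I_N(z)-Ce^{-\alpha z},\qquad N\ge N_0,$$
with $C$ independent of $N$ and $z$. Choose $\gamma$ so that the coefficient of $I_N(z)$ exceeds one. Since $I_N(z)\le\int\varphi<\infty$ for all $N$, necessarily $I_{N_0}(z)=O(e^{-\alpha z})$. Hence $p_{N_0}(z)=O(e^{-\alpha z})$.

As $\alpha$ is arbitrary, $q_{N_0}$ belongs to every $L^r$. The inequality $\int|\mathcal Mq|^r\ge\mathbb E|V_1|^r\int|q|^r$ shows that $q_0$ does too, a contradiction.

*(c)* Put $\kappa_N(x)=q_N(F(x))^2/x^2$, $\mu(dx)=x^2F(dx)$ and $\Psi_N=\int\kappa_N^2\,d\mu$. Then $\Psi_0<\infty$. Given the laws of $|Y|$ and $|Y'|$, the comonotone coupling minimizes $\mathbb E[Y^4/Y'^2]$. Apply this to $Y=|q_N(\mathbf U)|_{I_d}V_1$ and $Y'=RV_1$, and use Lagrange's identity:
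$$\Psi_{N+1}\le\frac1d\,\mathbb E\frac{\{\sum_jX_j^2\kappa_N(X_j)\}^2}{R^2}\le\Psi_N-\frac1d\,\mathbb E\Big[\frac{X_1^2X_2^2}{R^2}\{\kappa_N(X_1)-\kappa_N(X_2)\}^2\Big].$$
Let $E_0=(0,1]$ and $E_k=(2^{k-1},2^k]$, so that $\mu(E_k)\asymp2^{k(2-\nu)}$. Integrate the Student density over $[0,2^k]^{d-2}$ in the remaining coordinates. This shows that, on $E_k\times E_{k+1}$, the weighted law of $(X_1,X_2)$ in the last expectation dominates $c\,\mu\otimes\mu/\mu(E_{k+1})$.

Let $c_k$ be the root mean square of $\kappa_N$ on $E_k$ under $\mu$, and set $b_k=2^{k(1-\nu/2)}c_k$. Two applications of the triangle inequality give
$$\Psi_N-\Psi_{N+1}\ge c\sum_k(b_k-2^{\nu/2-1}b_{k+1})^2\ge c(1-2^{\nu/2-1})^2\sum_kb_k^2\ge c'\Psi_N.$$
So $\Psi_N$ decays geometrically. But $s_N^{1/N}\to1$, and Fatou's lemma gives $\liminf\Psi_N/s_N^4>0$. This is a contradiction. ∎

**Remark 1.** Cases (a) and (c) carry over to Algorithm 2 of [4], run with the Gaussian start, ranks divided by $n+1$, and a vanishing bandwidth. Indeed, its normalization $f(0)=1$ keeps the upper quartile away from zero, while its smoothing step perturbs a radius by $o_{\mathbb P}(1)$. By induction on $N$, its $N$th quantile function converges in probability to $\mathcal M^N\Phi^{-1}$, once both are divided by their upper quartiles. A diagonal argument then gives iteration numbers $N_n\to\infty$ along which the algorithm is inconsistent.

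### 2.2. A balanced iteration

For $j<k$, define
$$s_{jk}=-\operatorname{sign}(\Sigma^{-1})_{jk},\qquad \mathbf b_{jk}=\frac{\mathbf e_j+s_{jk}\mathbf e_k}{\sqrt{2(1+s_{jk}\Sigma_{jk})}},\qquad w_{jk}=\frac2d\,|(\Sigma^{-1})_{jk}|\,(1+s_{jk}\Sigma_{jk}),$$
with $\operatorname{sign}0=1$. Put $\lambda=(1+\sum_{j<k}w_{jk})^{-1}$. Let $\mathbf a$ equal $\Sigma^{-1/2}\mathbf V$ with probability $\lambda$, and each of $\pm\mathbf b_{jk}$ with probability $\lambda w_{jk}/2$. By direct calculation,
$$\mathbf a^\top\Sigma\mathbf a=1,\qquad \mathbb E[a_ja_k]=0\quad(j\ne k).\tag{4}$$
In particular, the numbers $D_j=\mathbb Ea_j^2$ sum to one. With $\mathbf a$ independent of $\mathbf U$, the *balanced step* is
$$\mathcal Bq=Q_{\mathbf a^\top q(\mathbf U)}.$$
It satisfies $\mathcal BQ=Q$, and it equals $\mathcal M$ when $\Sigma=I_d$. For $d=2$ and $\rho>0$, it mixes the output of MECIP, with weight $1-\rho$, and the law of $\{q(U_1)+q(U_2)\}/\sqrt{2+2\rho}$, with weight $\rho$.

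For square integrable variables $Y$ and $Y'$, set $\Delta(Y,Y')=\langle Q_Y,Q_{Y'}\rangle-\mathbb E[YY']$. Hoeffding's covariance identity gives
$$\Delta(Y,Y')=\iint\min\{\mathbb P(Y\le s,Y'>t),\ \mathbb P(Y>s,Y'\le t)\}\,ds\,dt.\tag{5}$$
Thus $\Delta\ge0$, with equality only for comonotone pairs. Moreover, if one joint law dominates $c$ times another, its value of $\Delta$ is at least $c$ times that of the other.

**Proposition 2.** *Let $(\mathbf Z,\mathbf Z')$ be any pair of square integrable vectors, independent of $\mathbf a$. Put $S=|\mathbf Z|_\Sigma$, $S'=|\mathbf Z'|_\Sigma$ and $\Delta=\Delta(\mathbf a^\top\mathbf Z,\mathbf a^\top\mathbf Z')$. Then*
$$\|Q_{\mathbf a^\top\mathbf Z}-Q_{\mathbf a^\top\mathbf Z'}\|^2=\sum_jD_j\,\mathbb E(Z_j-Z_j')^2-2\Delta,\tag{6}$$
$$\Delta\ge\lambda\,\Delta(SV_1,S'V_1)+\frac\lambda d\,\mathbb E[SS'-\mathbf Z^\top\Sigma^{-1}\mathbf Z'].\tag{7}$$
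*If $\Delta=0$ and $\mathbb P(\mathbf Z'\ne0)>0$, then $\mathbf Z=s\mathbf Z'$ almost surely for a constant $s\ge0$.*

**Proof of Proposition 2.** Identity (6) follows from (4) by expanding the squares. The variables $\mathbf V^\top\Sigma^{-1/2}\mathbf Z$ and $\mathbf V^\top\Sigma^{-1/2}\mathbf Z'$ have the laws of $SV_1$ and $S'V_1$, and their product has mean $\mathbb E[\mathbf Z^\top\Sigma^{-1}\mathbf Z']/d$. Keeping only this component of the mixture proves (7).

Both terms on the right of (7) are nonnegative, so both vanish if $\Delta=0$. The support of $(SV_1,S'V_1)$ is then totally ordered. It contains the segment from the origin to each point of the support of $(S,S')$. Two non-collinear segments of this kind would contain distinct points with the same coordinate sum, and such points are incomparable. Hence $S=sS'$ for a constant $s$. The vanishing of the second term now gives $|\mathbf Z-s\mathbf Z'|_\Sigma=0$. ∎

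**Theorem 3.** *Assume only that $\mathbb ER^2<\infty$. For every $q_0\in\mathcal Q\cap L^2$, there is $s>0$ such that $\mathcal B^Nq_0\to sQ$ pointwise. In particular, $\mathcal M^Nq_0\to sQ$ when $\Sigma=I_d$.*

By Theorem 1(c), the second moment cannot be replaced by any fixed moment of lower order.

**Proof of Theorem 3.** Put $q_N=\mathcal B^Nq_0$. Applying (6) with $\mathbf Z'=0$, and then with $\mathbf Z'=\mathbf X$, gives $\|q_N\|=\|q_0\|$ and
$$\langle q_{N+1},Q\rangle-\langle q_N,Q\rangle=\Delta(\mathbf a^\top q_N(\mathbf U),\mathbf a^\top\mathbf X).$$
So $\langle q_N,Q\rangle$ increases to a finite limit $\gamma\ge\langle q_0,Q\rangle>0$, and the right side tends to zero.

By Helly's theorem, every subsequence has a further subsequence converging to some $q_*$ almost everywhere and weakly in $L^2$. Fatou's lemma in (5) gives $\Delta(\mathbf a^\top q_*(\mathbf U),\mathbf a^\top\mathbf X)=0$. Proposition 2 yields $q_*=sQ$, and $s=\gamma/\|Q\|^2$ does not depend on the subsequence. Convergence holds everywhere because the $q_N$ are monotone and $Q$ is continuous. ∎

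## 3. Inference from ranks

### 3.1. An iterative algorithm without tuning parameters

Assume that $n$ is even, discarding one observation if necessary. Let $r_{ij}$ be the rank of observation $i$ in coordinate $j$. Let $\hat\Sigma_{jk}=\sin(\pi\hat\tau_{jk}/2)$, where $\hat\tau_{jk}$ is the empirical Kendall's tau, and replace $\hat\Sigma$ by $I_d$ if it is not positive definite. From now on, $\mathbf a$ is built from $\hat\Sigma$.

Divide $(0,1]$ into the cells $((r-1)/n,r/n]$. Let $\mathcal Q_n$ be the set of $q\in\mathcal Q$ that are constant on cells and satisfy $\|q\|=1$. Write $[G]$ for the function obtained by averaging $G$ over each cell. One step $q\mapsto\mathcal A_nq$ of the algorithm is as follows.

1. Form the scores $\mathbf Z_i=(q(r_{i1}/n),\dots,q(r_{id}/n))$.
2. Compute the quantile function $G$ of $\mathbf a^\top\mathbf Z_I$ given the data, where $I$ is uniform on $\{1,\dots,n\}$ and independent of $\mathbf a$. This law is a finite mixture of the laws of $|\mathbf Z_i|_{\hat\Sigma}V_1$ and of point masses at $\pm\mathbf b_{jk}^\top\mathbf Z_i$.
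3. Put $\sigma=\|G-[G]\|$ and return
$$\mathcal A_nq(u)=\operatorname{sign}(u-\tfrac12)\sqrt{[G](u)^2+\sigma^2},$$
taken left-continuous at $1/2$.

The last step spreads the variance lost by averaging evenly over all cells. It will prevent a few extreme ranks from absorbing the variance.

**Theorem 4.** *For every data set without ties, $\mathcal A_n$ maps $\mathcal Q_n$ into itself, and*
$$\|\mathcal A_nq-\mathcal A_nq'\|<\|q-q'\|\qquad\text{for }q\ne q'.$$
*It has a unique fixed point $\hat q$, and $\mathcal A_n^Nq_0\to\hat q$ for every $q_0\in\mathcal Q_n$.*

**Proof of Theorem 4.** Each column of ranks is a permutation, so $Z_{Ij}$ has quantile function $q$. By (6), $\|G\|=1$, and then $\|\mathcal A_nq\|^2=\|[G]\|^2+\sigma^2=1$. Symmetry and monotonicity are preserved.

Distinct elements of $\mathcal Q_n$ are not proportional. Proposition 2 therefore gives $\|G-G'\|<\|q-q'\|$. By the reverse triangle inequality, in $\mathbb R^2$ and then in $L^2$,
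$$\|\mathcal A_nq-\mathcal A_nq'\|^2\le\|[G]-[G']\|^2+(\sigma-\sigma')^2\le\|G-G'\|^2.$$
Finally, $\mathcal Q_n$ is compact. A self-map of a compact metric space that strictly decreases distances has a unique fixed point, which attracts every orbit [6]. ∎

### 3.2. Rate of convergence

**Condition 1.** The scale is fixed by $\mathbb ER^2=d$, that is, $\|Q\|=1$. For some $p>2$ and $B\ge1$, the eigenvalues of $\Sigma$ are at least $1/B$, and
$$\mathbb ER^{-1}\le B,\qquad \mathbb P(R>tx)\le Bt^{-p}\,\mathbb P(R>x)\quad\text{for all }t,x\ge1.$$

The finiteness of $\mathbb ER^{-1}$ means $f(0)<\infty$, which the normalization in [4] also requires. The radial law may have atoms, and its support may have gaps. Define
$$\tau(v)=\int_{1-v}^1Q(u)^2\,du,\qquad \varepsilon_n=\tau(1/n)^{1/2}.$$
Lemma 8 shows that $\varepsilon_n\asymp Q(1-1/n)/\sqrt n$.

**Theorem 5.** *For every $\eta>0$ there are $K$ and $n_0$, depending only on $(d,p,B,\eta)$, such that the following holds under Condition 1. For even $n\ge n_0$, with probability at least $1-\eta$,*
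$$\|\hat q-Q\|\le K\varepsilon_n,\qquad \sup_{q_0\in\mathcal Q_n}\ \sup_{N\ge\sqrt n}\|\mathcal A_n^Nq_0-Q\|\le K\varepsilon_n.$$
*On the same event, the scores $\hat{\mathbf Z}_i$ built from $\hat q$ and their radii $\hat R_i=|\hat{\mathbf Z}_i|_{\hat\Sigma}$ satisfy*
$$\frac1n\sum_{i=1}^n\Big\{\sum_{j=1}^d(\hat Z_{ij}-X_{ij})^2+(\hat R_i-R_i)^2\Big\}\le K^2\varepsilon_n^2.\tag{8}$$

**Example 2.** After rescaling, Condition 1 holds for some $B$ if $g$ is bounded near zero and $t^{(d+p)/2}g(t)$ is eventually nonincreasing. This gives the following rates, none of which is supplied to the algorithm.

| Generator | Order of $\varepsilon_n$ |
|---|---|
| Compactly supported, bounded near zero | $n^{-1/2}$ |
| Gaussian | $(\log n/n)^{1/2}$ |
| Polynomial times $\exp(-ct^\beta)$ | $n^{-1/2}(\log n)^{1/(2\beta)}$ |
| Student with $\nu>2$ | $n^{-1/2+1/\nu}$ |

**Proof of Theorem 5.** Write $\varepsilon=\varepsilon_n$. Here and in the appendices, $c$ and $C$ denote positive constants depending only on $(d,p,B,\eta)$. Given the data, let $Q_j$ and $\tilde Q$ be the quantile functions of $X_{Ij}$ and $\mathbf a^\top\mathbf X_I$. We work on the event of Lemma 9, where all of them lie within $C\varepsilon$ of $Q$.

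Fix $q\in\mathcal Q_n$, with $G$ and $\sigma$ as in the algorithm, and put
$$\delta=\|q-Q\|,\qquad \delta_+=\|\mathcal A_nq-Q\|,\qquad \Delta=\Delta(\mathbf a^\top\mathbf Z_I,\mathbf a^\top\mathbf X_I).$$

*Step 1: the gain in one iteration.* The ranks of the observations are those of the $\mathbf X_i$. Hence (6) gives
$$\|G-\tilde Q\|^2=\sum_jD_j\|q-Q_j\|^2-2\Delta\le(\delta+C\varepsilon)^2-2\Delta.$$
Consequently $\|G-Q\|^2\le\delta^2-2\Delta+C\varepsilon(\delta+\varepsilon)$.

Since $Q_1$ is constant on cells,
$$\langle[G]-G,Q\rangle=\langle[G]-G,Q-Q_1\rangle\ge-C\sigma\varepsilon.$$
If $\sigma>0$, the Cauchy–Schwarz inequality and Lemma 8(ii) give
$$\langle\mathcal A_nq-[G],Q\rangle\ge\frac{\sigma^2}2\int\frac{|Q|}{|\mathcal A_nq|}\ge\frac{\sigma^2}2\,\frac{(\int|Q|^{1/2})^2}{\int|\mathcal A_nq|}\ge c\sigma^2.$$
As $\|\mathcal A_nq\|=\|G\|$, these bounds combine into
$$\delta_+^2\le\delta^2-c(\Delta+\sigma^2)+C\varepsilon(\delta+\varepsilon).\tag{9}$$

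*Step 2: a small gain implies a small error.* Suppose that $\delta\ge2\varepsilon$ and $\delta_+>\delta-2\varepsilon$. Then (9) gives $\Delta+\sigma^2\le C\varepsilon\delta$.

Take $s$ from Lemma 10 and put $y=\|q-sQ\|$. Since $\|q\|=\|Q\|=1$, we have $|1-s|\le y$, and so $\delta\le2y$. The quantity $J$ of Lemma 10 therefore satisfies $J\le C\varepsilon y$. By Lemma 11 and Lemma 8(iii), for every integer $m$ with $1\le m\le n\bar F(1/2)$,
$$y^2\le Cm^3\varepsilon y+C\frac{\varepsilon^2y^2}{\tau(m/n)}\le Cm^3\varepsilon y+Cm^{2/p-1}y^2.$$
The constants do not depend on $m$. Since $p>2$, we can fix $m$ so that the last coefficient is at most $1/2$, increasing $n_0$ if needed. This gives $\delta\le K_0\varepsilon$ for a constant $K_0\ge2$. Thus, for all $q\in\mathcal Q_n$,
$$\delta>K_0\varepsilon\quad\Longrightarrow\quad\delta_+\le\delta-2\varepsilon.\tag{10}$$

*Step 3: conclusion.* At the fixed point $\delta_+=\delta$, so $\|\hat q-Q\|\le K_0\varepsilon$. Since $\delta\le2$ and $\varepsilon\ge n^{-1/2}$, (10) shows that every orbit comes within $K_0\varepsilon$ of $Q$ in at most $\sqrt n$ steps. By Theorem 4, it then stays within $2K_0\varepsilon$ of $\hat q$.

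Finally, $n^{-1}\sum_i(\hat Z_{ij}-X_{ij})^2=\|\hat q-Q_j\|^2\le C\varepsilon^2$, and
$$|\hat R_i-R_i|\le|\hat{\mathbf Z}_i-\mathbf X_i|_{\hat\Sigma}+Cn^{-1/2}R_i.$$
Together with Lemma 9, this proves (8). ∎

To obtain a density generator, it is enough to smooth once, at the end. Let $k$ be a symmetric, continuously differentiable probability density with $k'\in L^1$. Define
$$s_dr^{d-1}\hat g(r^2)=\frac1{nh}\sum_{i=1}^n\Big\{k\Big(\frac{r-\hat R_i}h\Big)+k\Big(\frac{r+\hat R_i}h\Big)\Big\},\qquad r>0.$$
Let $g^{\rm or}$ be the same estimator computed from the unobserved radii $R_i$.

**Corollary 6.** *Under Condition 1,*
$$\int_{\mathbb R^d}|\hat g-g^{\rm or}|(\mathbf x^\top\mathbf x)\,d\mathbf x=O_{\mathbb P}(\varepsilon_n/h).$$
*If $g$ exists, $h\to0$ and $\varepsilon_n/h\to0$, then $\int_{\mathbb R^d}|\hat g-g|(\mathbf x^\top\mathbf x)\,d\mathbf x\to0$ in probability.*

**Proof of Corollary 6.** The first integral is at most $(nh)^{-1}\sum_i|\hat R_i-R_i|\int|k'|$, and (8) applies. The conditions on $h$ imply $nh\to\infty$. Kernel estimators with $h\to0$ and $nh\to\infty$ are $L^1$-consistent for every density [5], and reflection at zero does not increase the error. ∎

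### 3.3. Optimality of the rate

The rate $\varepsilon_n$ cannot be improved uniformly near any radial law satisfying Condition 1. This remains true when the marginal transformations are known to be linear.

**Proposition 7.** *Let $(\Sigma,R)$ satisfy Condition 1. For all large $n$, there is a radial variable $R'$ satisfying Condition 1 with constants $(p,(2\sqrt d)^pB)$, with rate $\varepsilon_n'\le2\sqrt d\,\varepsilon_n$, and with the following property. Suppose that the latent vectors are observed up to an unknown common positive factor. Then every estimator of the normalized quantile function has $L^2$ error at least $\varepsilon_n/6$ with probability at least $1/4$, under one of the two radial laws and for some value of this factor.*

**Proof of Proposition 7.** Let $A$ be an event of probability $1/(2n)$, independent of $\mathbf W$, on which $R$ takes its largest values. If necessary, randomize at an atom. Put $e^2=\mathbb E[R^2;A]$, which tends to zero. Let $R^*=2\sqrt d\,R$ on $A$ and $R^*=R$ elsewhere, and let $Q^*=Q_{R^*V_1}$.

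Write $\|\cdot\|_*$ for the $L^2$ norm on $\{u:|2u-1|>1-1/(2n)\}$. Since $|RV_1|\le R$, we have $\|Q\|_*\le e$. Also $\|Q^*\|_*^2\ge\mathbb E[(R^*V_1)^2;A]=4e^2$. Hence
$$\|Q^*-Q\|\ge e\ge\|Q\|_*=\{2\tau(1/(4n))\}^{1/2}\ge\varepsilon_n/\sqrt2.$$
Set $R'=R^*/\|Q^*\|$. Since $1\le\|Q^*\|\le1+2e^2$, the corresponding quantile function is at distance at least $e/2>\varepsilon_n/3$ from $Q$ for large $n$. Condition 1 and the bound on $\varepsilon'_n$ follow from $R\le R^*\le2\sqrt d\,R$.

The samples built from $R$ and $R^*$ coincide with probability at least $1/2$. On this event, an estimator cannot be within $\varepsilon_n/6$ of both targets. ∎

## 4. Conclusion

MECIP does not converge to the true generator in general. Once its random projections are balanced, the population iteration converges for every positive definite correlation matrix and every radial law with finite variance. The sample version has a unique, globally attracting fixed point. Under Condition 1, this fixed point attains the best Wasserstein rate available to an observer of the latent sample up to scale.

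Several questions remain. We have not determined the behavior of the original procedure when $\Sigma\ne I_d$ and $\Lambda(\Sigma)\le1$. Our positive statistical results do not cover infinite variance. We do not claim that the bound $\sqrt n$ on the number of iterations, or the density bound in Corollary 6, is sharp. The limit law of $\hat q$ and its numerical performance have yet to be studied.

## Appendix A. Tail and sampling properties of elliptical vectors

Condition 1 is assumed in both appendices, and $n$ is large.

**Lemma 8.**

*(i) $\mathbb P(R>1)\ge c$, and $\mathbb E[R^{-1};R>x]\ge c\,\mathbb P(R>x)/x$ for $x\ge1$.*

*(ii) $\bar F(1/2)\ge c$. For $x>0$,*
$$\mathbb P(0<X_1\le x)\le Cx,\qquad f(x)\ge\frac{c\bar F(x)}{1+x},\qquad \mathbb P(x<X_1\le2x)\ge c\min(x,1)\bar F(x).$$

*(iii) For $0<v\le v'\le\bar F(1/2)$,*
$$vQ(1-v)^2\le\tau(v)\le CvQ(1-v)^2,\qquad \tau(v)\le C(v/v')^{1-2/p}\tau(v').$$
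*Moreover, $\varepsilon_n\ge n^{-1/2}$.*

*(iv) The empirical quantile function $Q_1$ of an $n$-sample from $F$ satisfies $\mathbb E\|Q_1-Q\|^2\le C\varepsilon_n^2$.*

**Proof of Lemma 8.** *(i)* Integrating the tail condition gives $2\le\mathbb ER^2\le1+C\,\mathbb P(R>1)$. If $BL^{-p}=1/2$, then $\mathbb P(x<R\le Lx)\ge\mathbb P(R>x)/2$, which proves the second claim.

*(ii)* The density $\phi$ of $V_1$ is proportional to $(1-v^2)^{(d-3)/2}$. It is bounded below on $[0,1/2]$, and
$$\mathbb P(0<V_1\le v)\le Cv,\qquad \mathbb P(V_1>v)\le C\phi(v)\qquad(v\ge0).$$
The first bound and $\mathbb ER^{-1}\le B$ give $\mathbb P(0<X_1\le x)\le Cx$. Also
$$c\,\mathbb P(R>2x)\le\bar F(x)\le\mathbb P(R>x),\tag{11}$$
so $\bar F(1/2)\ge c$. Next,
$$f(x)=\mathbb E[R^{-1}\phi(x/R)]\ge c\,\mathbb E[R^{-1};R>2x].$$
By (i), this is at least $c$ for $x\le1/2$. For $x\ge1/2$, splitting according to whether $R\le2x$ and using (i) again,
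$$\bar F(x)\le C\,\mathbb E[\phi(x/R);R\le2x]+\mathbb P(R>2x)\le Cxf(x).$$
The last assertion follows by integrating $f/\bar F$ over $(x,2x)$.

*(iii)* By (11) and Condition 1, $\bar F(tx)\le Ct^{-p}\bar F(x)$ for $t\ge1$ and $x\ge1/2$. Integration gives $\mathbb E[X_1^2;X_1>x]\le Cx^2\bar F(x)$, and inversion gives $Q(1-v)\le C(v'/v)^{1/p}Q(1-v')$. The bounds on $\tau$ follow. Finally, the average of $Q^2$ over the last cell is at least $\|Q\|^2=1$.

*(iv)* We use [2, Theorem 5.1]. If a law has an absolutely continuous quantile function $H$, the expected squared $W_2$ distance to its empirical law is at most
$$\frac2{n+1}\int_0^1u(1-u)H'(u)^2\,du.$$
Apply this to $X_1$ clipped at $\pm x_n$, where $x_n=Q(1-1/n)$. By (ii) and (iii), the bound is at most
$$\frac4n\int_0^{x_n}\frac{\bar F}{f}\le\frac{Cx_n^2}n\le C\varepsilon_n^2.$$
Clipping moves both the law and its empirical version by at most $\sqrt2\,\varepsilon_n$ in root mean square $W_2$ distance. ∎

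Below, $\mathbb P_n$ and $\mathbb E_n$ denote probability and expectation given the latent sample. Under them, we abbreviate $R_I$, $\mathbf X_I$, $\mathbf Z_I$ to $R$, $\mathbf X$, $\mathbf Z$.

**Lemma 9.** *With probability at least $1-\eta$, the following statements hold.*

*(i) $\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|\le Cn^{-1/2}$.*

*(ii) $\mathbb E_n[R^2+R^{-1}]\le C$, $\mathbb P_n(R>1)\ge c$, and $\mathbb P_n(R>tx)\le Ct^{-p}\,\mathbb P_n(R>x)$ for all $t,x\ge1$.*

*(iii) $\|Q_j-Q\|\le C\varepsilon_n$ for every $j$, and $\|\tilde Q-Q\|\le C\varepsilon_n$.*

By (i), on this event $\lambda\ge c$, $\sum_j|a_j|\le C$, and the norms $|\cdot|_\Sigma$ and $|\cdot|_{\hat\Sigma}$ differ by at most a factor of two.

**Proof of Lemma 9.** *(i)* The empirical Kendall's tau is a bounded U-statistic with mean $(2/\pi)\arcsin\Sigma_{jk}$ [11]. Its variance is at most $C/n$, and Chebyshev's inequality applies.

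*(ii)* The first two bounds follow from the inequalities of Markov and Chebyshev, and Lemma 8(i). For the third, generate the radii from uniform variables $u_i$ so that $R_i>x$ if and only if $u_i<\mathbb P(R>x)$. For large $L$, binomial tail bounds give
$$\mathbb P\{u_{(r)}<r/(Ln)\}\le(e/L)^r,\qquad \mathbb P\{u_{(r)}>Lr/n\}\le e^{-Lr/8}.$$
The sums over $r$ tend to zero as $L\to\infty$. Outside these events,
$$\mathbb P(R>x)/(2L)\le\mathbb P_n(R>x)\le L\,\mathbb P(R>x)$$
whenever $\mathbb P_n(R>x)>0$. The tail condition therefore transfers to $\mathbb P_n$ with constant $2L^2B$.

*(iii)* For a deterministic $\mathbf b$ with $\mathbf b^\top\Sigma\mathbf b=1$, let $\chi(\mathbf b)$ be the squared $W_2$ distance between $F$ and the empirical law of the $\mathbf b^\top\mathbf X_i$. Lemma 8(iv) gives $\mathbb E\chi(\mathbf b)\le C\varepsilon_n^2$, which handles the $Q_j$.

In the definition of $\mathbf a$, replace $\hat\Sigma$ by $\Sigma$ while keeping the weights and signs. By (i) and (ii), this moves $\tilde Q$ by at most $Cn^{-1/2}$. Since $W_2^2$ is convex under mixtures, the modified law has squared distance to $F$ at most
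$$\mathbb E_n\chi(\Sigma^{-1/2}\mathbf V)+\sum_{\mathbf b}\chi(\mathbf b),$$
where the sum runs over all normalized vectors $\pm\mathbf e_j\pm\mathbf e_k$, $j<k$. This bound does not involve $\hat\Sigma$ and has expectation at most $C\varepsilon_n^2$. Markov's inequality completes the proof. ∎

## Appendix B. A quantitative form of Proposition 2

We work on the event of Lemma 9, with $q$, $G$, $\sigma$, $\Delta$ and $\varepsilon$ as in the proof of Theorem 5. The aim is to show that a small loss in Tanaka's inequality forces $q$ to be nearly proportional to $Q$. For Kac's particle system, different inequalities with a similar purpose were obtained in [12].

Put $\varphi(z,x)=|z|\min(|z|,|x|)$.

**Lemma 10.** *For every $q\in\mathcal Q_n$, there is $s\in[0,C]$ such that*
$$J:=\int_0^1\varphi(q-sQ,Q)\le C\big(\Delta+\varepsilon\|q-sQ\|+\varepsilon^2\big).$$

**Proof of Lemma 10.** Put $S=|\mathbf Z|_{\hat\Sigma}$, $R'=|\mathbf X|_{\hat\Sigma}\in[R/2,2R]$ and $L=S/R'$. Define
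$$M(t)=\mathbb E_n[R^{-1};R>t],\qquad v(t)=\min_{\gamma}\mathbb E_n[R^{-1}(\sqrt L-\gamma)^2;R>t].$$
When $M(t)>0$, let $\gamma(t)$ be the minimizer, which is a weighted mean of $\sqrt L$. We take $s=\gamma(1)^2$. The argument for Lemma 8(i) gives $M(t)\ge c\,\mathbb P_n(R>t)/t$ for $t\ge1$. In particular $M(1)\ge c$. Since $\mathbb E_nS^2\le C$, it follows that $s\le C$.

*Step 1.* We show that
$$\int_0^\infty t^2v(t)\,dt\le C\Delta.\tag{12}$$
Let $U$ be an independent uniform variable on $(0,1)$. The law of $V_1$ dominates $c$ times that of $U/2$, so (7) gives $\Delta\ge c\,\Delta(SU,R'U)$. For $t>0$, write $\mu_t[\,\cdot\,]=\mathbb E_n[\,\cdot\,/R';\,R'>2t]$. Integrating over $U$ gives, for $\kappa>0$,
$$\begin{aligned}
\mathbb P_n(SU\le\kappa t,\ R'U>t)&\ge t\,\mu_t[(1-L/\kappa)_+],\\
\mathbb P_n(SU>\kappa t,\ R'U\le t)&\ge t\,\mu_t[(1-\kappa/L)_+].
\end{aligned}$$
The first lower bound increases with $\kappa$, and the second decreases to zero. Their minimum therefore equals the first below some finite $\kappa_t$, and the second above it. Moreover,
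$$\int_0^{\kappa_t}(1-L/\kappa)_+\,d\kappa+\int_{\kappa_t}^\infty(1-\kappa/L)_+\,d\kappa\ge\tfrac12\big(\sqrt L-\sqrt{\kappa_t}\big)^2.$$
For $L\le\kappa_t$, this follows from $1-L/\kappa\ge1-\sqrt{L/\kappa}$ on $[L,\kappa_t]$. For $L>\kappa_t$, the left side equals $(L-\kappa_t)^2/(2L)$. A change of variable in (5) now yields
$$\Delta(SU,R'U)\ge\frac12\int_0^\infty t^2\mu_t\big[(\sqrt L-\sqrt{\kappa_t})^2\big]\,dt\ge\frac14\int_0^\infty t^2v(4t)\,dt.$$
This proves (12).

*Step 2.* We use a Hardy-type argument to show that
$$\mathbb E_n[R^2(\sqrt L-\sqrt s)^2]\le C\Delta.\tag{13}$$
For $t\le t'$ with $M(t')>0$, Jensen's inequality gives
$$M(t')\{\gamma(t')-\gamma(t)\}^2\le v(t).\tag{14}$$
For $t\le1$, we have $M(t)\le CM(1)$, and hence
$$\mathbb E_n[R^{-1}(\sqrt L-\sqrt s)^2;R>t]=v(t)+M(t)\{\gamma(t)-\gamma(1)\}^2\le Cv(t).$$
Integrating against $3t^2\,dt$ over $(0,1)$ bounds the contribution of $\{R\le1\}$ to (13).

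For $k\ge0$ with $M(2^k)>0$, put $\gamma_k=\gamma(2^k)$, $m_k=4^k\,\mathbb P_n(R>2^k)$ and $v_k=8^kv(2^k)$. Since $v$ is nonincreasing, (12) gives $\sum_kv_k\le C\Delta$. By (14), $m_{k+1}(\gamma_{k+1}-\gamma_k)^2\le Cv_k$. By Lemma 9(ii), $m_l\le C2^{-(p-2)(l-k)}m_k$ for $l\ge k$. Therefore
$$m_l^{1/2}|\gamma_l-\gamma_0|\le C\sum_{k<l}2^{-(p-2)(l-k)/2}v_k^{1/2}.$$
Since $p>2$, Young's convolution inequality gives $\sum_lm_l(\gamma_l-\gamma_0)^2\le C\Delta$. Finally,
$$\mathbb E_n[R^2(\sqrt L-\gamma_0)^2;\ 2^k<R\le2^{k+1}]\le16v_k+8m_k(\gamma_k-\gamma_0)^2.$$
Summing over $k$ proves (13).

*Step 3.* Put $H=|\mathbf Z-s\mathbf X|_{\hat\Sigma}$ and
$$\Gamma=R'^2(\sqrt L-\sqrt s)^2+\big(SR'-\mathbf Z^\top\hat\Sigma^{-1}\mathbf X\big).$$
By (7) and (13), $\mathbb E_n\Gamma\le C\Delta$. Since $L\le s+H/R'$,
$$H^2=R'^2(L-s)^2+2s\big(SR'-\mathbf Z^\top\hat\Sigma^{-1}\mathbf X\big)\le2(L+s)\Gamma\le(4s+2H/R')\Gamma.$$
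Thus $\varphi(H,R')\le C\Gamma$. As $H\ge|Z_1-sX_1|$ and $R'\ge|X_1|$, we obtain $\int\varphi(q-sQ_1,Q_1)\le C\Delta$.

It remains to replace $Q_1$ by $Q$. With $e=|Q_1-Q|$,
$$\varphi(q-sQ,Q)\le\varphi(q-sQ_1,Q_1)+Ce\,|q-sQ|+Ce^2.$$
Integrate and use $\|e\|\le C\varepsilon$. ∎

The function $\varphi$ grows only linearly in large errors. The last lemma recovers the squared error, using the monotonicity of $q$ away from the extreme ranks and the quantity $\sigma$ at those ranks.

**Lemma 11.** *With $s$ and $J$ as in Lemma 10, and for every integer $m$ with $1\le m\le n\bar F(1/2)$,*
$$\|q-sQ\|^2\le C\Big(J+\frac{J^2}{\tau(m/n)}+m^3\sigma^2\Big),$$
*where $C$ does not depend on $m$.*

**Proof of Lemma 11.** Put $T(x)=q(F(x))$ and $\zeta(x)=T(x)-sx$, and abbreviate $\varphi(\zeta(x),x)$ to $\varphi$. By symmetry, it is enough to integrate over $x>0$ against $F$. Let $A=8\max(s,1)$ and $E=\{x>0:T(x)>Ax\}$.

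Outside $E$, we have $\zeta^2\le A\varphi$. On $E$, we have $\zeta^2\le T^2$ and $\varphi\ge xT/2$. It therefore suffices to bound $\int_ET^2\,dF$.

If $y>0$ and $T(y)\ge t\ge Ay/2$, monotonicity gives $\zeta\ge t/2\ge2y$ on $(y,2y]$. By Lemma 8(ii),
$$\int_y^{2y}\varphi\,dF\ge c\,t\,y\min(y,1)\bar F(y).\tag{15}$$

*The region $x<1/2$.* For $k\in\mathbb Z$, let
$$E_k=\{x\in E:\ x<1/2,\ 2^k\le T(x)<2^{k+1}\},\qquad y_k=\min(2^{k+1}/A,\,1/2).$$
Then $E_k\subset(0,y_k)$, so $\int_{E_k}T^2\,dF\le C4^ky_k$. If $E_k$ is nonempty, (15) gives $\int_{y_k}^{2y_k}\varphi\,dF\ge c\,2^ky_k^2$.

For the indices with $y_k<1/2$, these intervals are disjoint and $4^ky_k=(A/2)2^ky_k^2$. Their total contribution is at most $CJ$. The other nonempty sets have $2^k\le CJ$, so their total contribution is at most $CJ^2$.

*The region $1/2\le x\le x_m$, where $x_m=Q(1-m/n)$.* Lemma 8(iii) gives $x^2\bar F(x)\ge c\,\tau(m/n)$ there. Applying (15) with $y=x$ and $t=T(x)$ when $x\in E$, we get throughout the region
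$$T(x)/x\le C\{1+J/\tau(m/n)\}.\tag{16}$$
Since $T^2\le2(T/x)\varphi$ on $E$, this region contributes at most $C\{J+J^2/\tau(m/n)\}$.

*The region $x>x_m$.* Put $t=T(x_m)$ and $q_{\max}=\max q$, and let $C_0$ bound $\sum_j|a_j|$. If $q_{\max}\le4C_0t$, then (16) extends to $x>x_m$ with a larger constant, and the same bound applies.

Suppose instead that $q_{\max}>4C_0t$. At most $2dm$ observations have a score exceeding $t$ in absolute value. Hence $\mathbb P_n(\mathbf a^\top\mathbf Z>C_0t)\le2dm/n$, and $[G]$ exceeds $C_0t$ on at most $2dm$ cells.

Choose $i$ with $Z_{i1}=q_{\max}$, and put $S_i=|\mathbf Z_i|_{\hat\Sigma}\ge q_{\max}$. Through this observation, the law of $\mathbf a^\top\mathbf Z$ dominates $c/(nS_i)$ times Lebesgue measure on $[S_i/4,S_i/2]$. The set $\mathcal V$ of values of $[G]$ cuts this interval into at most $2dm+1$ pieces. On a piece of length $l$, the squared distance to $\mathcal V$ has integral at least $l^3/12$. By convexity,
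$$\sigma^2\ge\mathbb E_n\operatorname{dist}(\mathbf a^\top\mathbf Z,\mathcal V)^2\ge\frac c{nS_i}\,\frac{(S_i/4)^3}{12(2dm+1)^2}\ge\frac{c\,q_{\max}^2}{nm^2}.$$
The region therefore contributes at most $(m/n)q_{\max}^2\le Cm^3\sigma^2$. Adding the contributions and using $\tau(m/n)\le1$ proves the lemma. ∎
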